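\documentclass[preprint,12pt,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\calA}{{\cal A}}
\newcommand{\calB}{{\cal B}}
\newcommand{\calL}{{\cal L}}
\newcommand{\calO}{{\cal O}}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\GeV}{{\rm GeV}}
\newcommand{\TeV}{{\rm TeV}}
\newcommand{\cm}{{\rm cm}}

\begin{document}

\title{Planck-scale constraints on the interactions of\\
spin-3/2 singlet dark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We constrain the four chiral current operators that couple a
spin-3/2 dark matter singlet of mass $M$ to the standard model
fermions. Searches have so far bounded their scale $\Lambda$ at
$10^4$--$10^5$~GeV. We assume a unitary tree-level completion whose
amplitudes at momentum transfer $t\le4M^2$ grow no faster than the
universal gravitational one. The mediators may have any number, and
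their masses and spins are otherwise free. Two exact sum rules then
fix the total strength of the dark matter couplings in terms of the
Planck mass $M_P$. They imply
$\Lambda\ge0.73\,\Lambda_f(M_P/M)^{1/2}$, up to a small correction
that we bound explicitly, where $\Lambda_f$ is the scale of the
dimension-eight four-fermion interaction induced by the mediators.
The bound holds for every flavor and for any combination of the
operators. For $M=100$~GeV and $\Lambda_f=1$~TeV it is $10^{11}$~GeV,
and the cross section on a nucleon is below $3\times10^{-72}~\cm^2$.
For a Majorana particle we obtain a slightly stronger bound whose
constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Dark matter (DM) has been detected only through gravity, and no
observation tells us the spin of the particle it may be made of. In
the absence of a preferred model one can choose a spin, list the
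lowest-dimensional interactions with the standard model (SM), and ask
how strong they are allowed to be.

For spin 3/2 this program was begun in
Refs.~\cite{Ding:2012sm,Yu:2011by}. Ding, Liao, Liu and Wang
\cite{Ding:2013nvx} found that a SM singlet has four operators with a
pair of SM fermions. Taking one at a time with universal couplings,
they combined monojet, direct detection and cosmic ray data to put
the interaction scale above a few tens of TeV for masses from 10~GeV
to 1~TeV. Explicit mediators were considered in
Ref.~\cite{Khojali}. The most recent analysis we know, by Costa and
Salla \cite{Costa}, reaches about $10^5$~GeV for quark operators and
masses from 10~GeV to 10~TeV. Since rates fall as the fourth power of
the scale, such limits improve slowly.

Analyticity and unitarity offer a different kind of constraint
\cite{Adams}, and were applied to a massive spin-3/2 particle in
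Ref.~\cite{Melville}. The work closest to ours is by Bellazzini,
Pomarol, Romano and Sciotti \cite{Bellazzini:2025}. They showed that
such a particle, if interacting and much lighter than the cutoff,
needs gravity, and that its couplings to light bosons are then
controlled by the Planck mass. Without gravity they found a cutoff
below about nine times the mass. Desai, Ghosh and Pant \cite{Desai}
kept finite-mass effects, at the price of discarding the $t$-channel
graviton pole. Both works study the scattering of the spin-3/2
particle off itself. Its contact interactions with SM fermions, which
are the ones probed in DM searches, are a separate question.

Here we bound those interactions. We keep the graviton, make no
expansion in the DM mass, and allow arbitrary mediators in every
channel. The result, Eq.~(\ref{eq_main}), exceeds the present limits
by five to six orders of magnitude for TeV-scale four-fermion
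interactions. Several of our tools are known: superconvergence
relations for particles with spin \cite{deAlfaro}, positivity of
transversity amplitudes at positive momentum transfer \cite{deRham},
the conflict between softness and positivity \cite{Bellazzini:2016},
and Cauchy--Schwarz bounds on inelastic amplitudes
\cite{Zhang,Fuks}. We use them at an imaginary transverse momentum
equal to the DM mass, where they combine without approximation.

In sec~\ref{sec:int} we give the interactions, our assumptions and
the bound. Sec~\ref{sec:elastic} derives two sum rules for elastic
scattering, and sec~\ref{sec:anni} a dispersion relation for the
operator coefficients. They are put together in
sec~\ref{sec:combined}, where we also show that the Majorana constant
is optimal and compare with DM searches. The last section is a
summary, and one estimate is proved in the appendix.

\section{Effective interactions}
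\label{sec:int}

Let $\Psi_\mu$ be a Rarita--Schwinger field of mass $M$. With
$P_\pm=(1\pm\gamma_5)/2$, the operators of Ref.~\cite{Ding:2013nvx}
are
\begin{equation}
\calO_{1,4}^f=\bar\Psi_\mu\gamma^\alpha P_\mp\Psi^\mu\,
\bar f_L\gamma_\alpha f_L,\qquad
\calO_{2,3}^f=\bar\Psi_\mu\gamma^\alpha P_\pm\Psi^\mu\,
\bar f_R\gamma_\alpha f_R,
\label{eq_operators}
\end{equation}
and $\calL_{\rm eff}=\Lambda^{-2}\sum_{f,i}c_i^f\calO_i^f$. For a
Majorana field $\calL_{\rm eff}$ has an extra factor $1/2$, and
$c_4^f=-c_1^f$, $c_3^f=-c_2^f$. We assume no other relation among the
coefficients. From now on $f$ is one massless chiral fermion of
definite flavor, color and isospin, and
\begin{equation}
\hat c^f=\big[(c_1^f)^2+(c_4^f)^2\big]^{1/2}~~(f=f_L),\qquad
\hat c^f=\big[(c_2^f)^2+(c_3^f)^2\big]^{1/2}~~(f=f_R).
\end{equation}

These coefficients have a meaning in any underlying theory. Remove
the external wavefunctions and the graviton pole from the $\Psi f$
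amplitude, and set both fermion momenta to zero. What remains
multiplies the current of $f$ by the momentum or the spin vector of
$\Psi$, because rotational invariance allows nothing else. These are
the two structures in Eq.~(\ref{eq_operators}), and they define
$c_i^f/\Lambda^2$. A convention affecting terms of order $M_P^{-2}$,
where $M_P=(8\pi G)^{-1/2}=2.435\times10^{18}~\GeV$, is fixed in
sec~\ref{sec:anni}.

We make three assumptions about the underlying theory.

(a) It is weakly coupled, and we work at tree level. Four-point
amplitudes without their wavefunctions are Lorentz covariant,
crossing symmetric and meromorphic in the complex on-shell momenta.
Their poles are due to particles of positive norm, with residues
given by the cubic vertices of a Hermitian local Lagrangian. Our sign
is such that a scalar exchange gives $g^2/(m^2-s)$.

(b) The DM particle is stable, and in the Dirac case carries a
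conserved number. Particles exchanged in the $\Psi f$ and
$\Psi\bar f$ channels have masses of at least $m_0>M$. The only
massless particles coupled to a DM pair are the graviton and,
optionally, a gauge boson of DM number, with coupling $g_D$ to $\Psi$
and none to $f$. No particle has mass exactly $2M$.

(c) At fixed $t=(p_a-p_c)^2$ with $0<t\le4M^2$, and for
$|s|\to\infty$ on circles avoiding the poles,
\begin{equation}
\frac{\calA(ab\to cd)}{s^2}\longrightarrow
-\frac{\delta_{ac}\,\delta_{bd}}{M_P^2\,t},
\label{eq_regge}
\end{equation}
where the labels stand for species and helicity.

Without gravity, (c) is the usual statement that two subtractions
suffice at small positive $t$ \cite{Jin}. The right-hand side adds
graviton exchange, which acts equally on all states at high energy.
In physical terms, (c) requires that no massive particle of spin two
or higher couple to a DM pair with a mass below $2M$. This is
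implicit whenever $\calL_{\rm eff}$ is used for pair annihilation or
production. It need not hold for a dark baryon accompanied by lighter
hadrons, as in the completion of Ref.~\cite{Costa}. A weaker form of
(c) is given in sec~\ref{sec:bound}.

One scale characterizes the SM side of the mediators. Let $X$ run
over the massive particles coupled to $\Psi\bar\Psi$, and let
$\phi_X$ be the vector of amplitudes for $f\bar f\to X$, indexed by
the spin states of $X$. We define
\begin{equation}
\frac1{\Lambda_f^4}=\sum_X\frac{\|\phi_X\|^2}{m_X^6}
=\frac1\pi\int\frac{ds}{s^2}\sum_X\sigma_{f\bar f\to X}(s).
\label{eq_Lf}
\end{equation}
A vector with coupling $g$ to $f$ contributes $2g^2/m_X^4$. For heavy
mediators, Eq.~(\ref{eq_Lf}) is one of the nonnegative terms that add
up to the $s^2$ coefficient of the forward $f\bar f$ amplitude. Any
limit on that dimension-eight coefficient is thus a lower limit on
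$\Lambda_f$ \cite{Fuks}.

We shall prove from (a)--(c) that
\begin{equation}
\frac{\hat c^f}{\Lambda^2}\le
\sqrt{\frac N2}\,\frac{M}{M_P\Lambda_f^2}+\frac{87\,\kappa}{M_P^2},
\qquad
\kappa=\frac{m_0^2+M^2}{m_0^2-M^2},
\label{eq_main}
\end{equation}
with $N=7$ for a Dirac and $N=3$ for a Majorana particle.

\section{Elastic Scattering Constraints}
\label{sec:elastic}

\subsection{Wavefunctions at imaginary transverse momentum}

Introduce $n_\pm=(1,0,0,\pm1)$ and $e=(0,1,0,0)$, so that
$n_+\cdot n_-=2$ and $e^2=-1$. We use light-front helicity states
\cite{Soper}. For a particle moving along the $\pm3$ axis with
transverse momentum $we$, the wavefunction is obtained from the
helicity wavefunction at $w=0$ by the null rotation that fixes
$n_\mp$. It is a polynomial in $w$, so we may take $w$ imaginary. At
large $s$ these states become the helicity states of
Eq.~(\ref{eq_regge}).

For $k=xn_+$ the momentum $p=k+iMe$ is on shell. We give $\Psi$ the
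wavefunction
\begin{equation}
U_\mu(k)=\frac{k_\mu u}{\sqrt2M},\qquad
\sla k\,u=0,\quad i\sla e\,u=u,\quad u^\dagger u=2x .
\label{eq_null}
\end{equation}
It satisfies $(\sla p-M)U_\mu=\gamma^\mu U_\mu=p^\mu U_\mu=0$, and we
call it a null state. An outgoing null state has momentum $p^*$ and
wavefunction $\bar U_\mu$.

This state has unit norm in the light-front basis. The spinor is
$u=(u_L+u_R)/\sqrt2$, where $u_{L,R}$ are normalized massless spinors
of momentum $k$. The light-front polarization vectors are
\begin{equation}
\epsilon_L=\frac pM-\frac{Mn_-}{n_-\cdot p},\qquad
\epsilon_1=e-\frac{(e\cdot p)\,n_-}{n_-\cdot p},
\end{equation}
and $k/M=\epsilon_L-i\epsilon_1$. Thus $U_\mu$ is a normalized
combination of helicity states with coefficients independent of $x$.
It has spin projection $-3/2$ on the 2 axis. The property we need is
that its density matrix is cubic in $x$:
\begin{equation}
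U_\mu\bar U_\nu=\frac{k_\mu k_\nu}{4M^2}\,(1+i\sla e)\,\sla k .
\label{eq_density}
\end{equation}

In the same way, an incoming $\bar\Psi$ of momentum $k'-iMe$, with
$k'=x'n_-$, has the null wavefunction
$\bar V_\mu=k'_\mu\bar v/(\sqrt2M)$, where $\bar v\sla k'=0$ and
$\bar v\,i\sla e=\bar v$. With $s=2k\cdot k'=4xx'$, a trace gives
$|\bar vu|^2=s$. The overlap $\omega=-\bar V_\mu U^\mu/(2M)$
therefore obeys
\begin{equation}
|\omega|^2=\frac{s^3}{64M^6}.
\label{eq_omega}
\end{equation}

\subsection{Two sum rules}

Consider the elastic amplitude $\calA_b$ for
\begin{equation}
\Psi(k+iMe)\;b(k'-iMe)\to\Psi(k-iMe)\;b(k'+iMe).
\label{eq_elastic}
\end{equation}
The target $b$ is a null $\bar\Psi$, or a fermion $f$ or $\bar f$ in
its light-front helicity state. The real vector $k'$ lies in the
plane of $n_\pm$ and has $k'^2=m_b^2-M^2$. In terms of
$\nu=2k\cdot k'$, the invariants are $t=4M^2$ and
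$s,u=m_b^2-M^2\pm\nu$. We hold $k'$ fixed and vary $x$, which is
proportional to $\nu$. The function $\calA_b(\nu)$ has four
properties.

First, by Eq.~(\ref{eq_density}), every term without a pole at
$\nu=0$ is $O(\nu^3)$. This includes all contact terms and all
$t$-channel exchanges.

Second, at an $s$-channel pole the total momentum $k+k'$ is real, and
the final state is the conjugate of the initial one. The pole is
therefore $\|\psi_X\|^2/(m_X^2-s)$, where $\psi_X$ is the vector of
cubic amplitudes from the initial state to the spin states of $X$.

Third, $x\to-x$ turns Eq.~(\ref{eq_elastic}) into the same process
with $\bar\Psi$ in place of $\Psi$. The sign change of
Eq.~(\ref{eq_density}) supplies the sign for crossing a fermion line.
The $u$-channel residues are thus squared norms as well.

Fourth, since all states have unit norm, Eq.~(\ref{eq_regge}) gives
$\calA_b/\nu^2\to-1/(4M^2M_P^2)$.

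Integrating $\calA_b/\nu^3$ over a large circle, we find
\begin{equation}
\sum_{X\in\Psi b,\;\bar\Psi b}
\frac{\|\psi_X\|^2}{(m_X^2+M^2-m_b^2)^3}
=\frac1{4M^2M_P^2}+a_b,\qquad
a_b=\lim_{\nu\to0}\frac{\calA_b}{\nu^2},
\label{eq_sumrule}
\end{equation}
where the sum is over the massive particles in the two channels.

For $b=f$ or $\bar f$, the point $\nu=0$ has $s=u=-M^2$ and is
regular, so $a_b=0$. Keeping one of the two channels gives
\begin{equation}
\sum_{Y\in\Psi b}\frac{\|\psi_Y\|^2}{(m_Y^2+M^2)^3}
\le\frac1{4M^2M_P^2}.
\label{eq_sum_f}
\end{equation}

For $b=\bar\Psi$ we have $\nu=s$, and massless exchange in the
annihilation channel contributes to $a_b$. By boost invariance the
amplitude depends only on $xx'$, so we may send both $k$ and $k'$ to
zero. The graviton then carries zero momentum, and its vertex is
fixed by the equivalence principle. It is
$T^{\mu\nu}=2p^\mu p^\nu\omega$ with $p=iMe$, whatever higher
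gravitational multipoles $\Psi$ may have. Using
Eq.~(\ref{eq_omega}), the exchange gives at leading order
\begin{equation}
\frac{T^{\mu\nu}T^*_{\mu\nu}-\frac12|T^\mu{}_\mu|^2}{-s\,M_P^2}
=-\frac{2M^4|\omega|^2}{s\,M_P^2}=-\frac{s^2}{32M^2M_P^2}.
\end{equation}
A gauge boson of DM number has the vertex $2g_Dp^\mu\omega$ and adds
$-g_D^2s^2/(16M^4)$.

Let $S=\sum_{X\in\Psi\bar\Psi}\|\psi_X\|^2/m_X^6$, and let $S'\ge0$
be the corresponding sum in the $\bar\Psi\bar\Psi$ channel. For a
Majorana particle the two channels coincide, and the graviton occurs
in both. Eq.~(\ref{eq_sumrule}) becomes
\begin{equation}
S+S'+\frac{g_D^2}{16M^4}=\frac7{32M^2M_P^2}~~{\rm(Dirac)},\qquad
S=\frac3{32M^2M_P^2}~~{\rm(Majorana)}.
\label{eq_sum_psi}
\end{equation}
In both cases $S\le N/(32M^2M_P^2)$.

Spontaneously broken supergravity provides a check at finite mass. A
scalar with vertex $y\bar V_\mu U^\mu$ contributes $y^2/(16M^4)$ to
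$S$, a vector with vertex $g_A\bar V_\mu\gamma^\alpha\gamma_5U^\mu$
contributes $g_A^2/(16M^4)$, and a pseudoscalar gives zero. For the
gravitino these couplings are \cite{Wess}
\begin{equation}
y=\frac{|F|}{\sqrt2M_P^2},\qquad g_A=\frac{D}{2M_P^2},
\label{eq_sugra}
\end{equation}
where $F$ and $D$ are the auxiliary fields. The Majorana sum rule
then reads $|F|^2+D^2/2=3M^2M_P^2$ for any boson masses. This is
exactly the condition for vanishing vacuum energy.

\section{Annihilation Constraints}
\label{sec:anni}

We now let the same null pair annihilate into fermions with real
momenta:
\begin{eqnarray}
\calB_1:&&\Psi(k+iMe)\,\bar\Psi(k'-iMe)\to f(k)\,\bar f(k'),
\nonumber\\
\calB_2:&&\Psi(k+iMe)\,\bar\Psi(k'-iMe)\to\bar f(k)\,f(k').
\end{eqnarray}
Here $k=xn_+$, $k'=x'n_-$ and $s=4xx'$. The momentum transfer is
fixed at $t=(iMe)^2=M^2$, and $u=M^2-s$. The four wavefunctions
supply the factor $x^2x'^2$, so each $\calB_a$ is $s^2$ times a
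meromorphic function of $s$.

As $k,k'\to0$ the regular part of that function is evaluated at zero
fermion momenta, where it is given by Eq.~(\ref{eq_operators}). The
vector indices of $\bar V$ and $U$ give
$k\cdot k'/(2M^2)=s/(4M^2)$. The chiral components of $u$ and
$\bar v$ give a factor $1/2$. Finally, the product of two massless
chiral currents has modulus $2s$ if $\Psi$ and the fermion moving
with it have the same helicity, and vanishes otherwise. Hence
$\calO_{1,2}$ contribute only to $\calB_1$, and $\calO_{3,4}$ only to
$\calB_2$. With $b_a=\lim_{s\to0}\calB_a/s^2$,
\begin{equation}
\big(|b_1|^2+|b_2|^2\big)^{1/2}=\frac{\hat c^f}{4M^2\Lambda^2}.
\label{eq_match}
\end{equation}

The graviton does not spoil this limit. The stress tensor of $f$
vanishes at zero momentum, so the numerator of the graviton pole,
being a polynomial in $s$, is $O(s^3)$. Its leading term involves the
stress tensor of $\Psi$ only to first order in the momentum transfer,
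where that tensor is universal. It therefore shifts $c_i^f/\Lambda^2$
by a pure number times $M_P^{-2}$, as would a change in the torsion
of the spin connection. We include this shift in the definition of
$c_i^f$, which makes Eq.~(\ref{eq_match}) exact.

The other poles are of two kinds. A particle $X$ in the annihilation
channel gives $\langle\phi_X^a|\psi_X\rangle/(m_X^2-s)$. Here
$\psi_X$ is the same vector that enters $S$, and $\phi_X^{1,2}$ are
the vectors $\phi_X$ for the two orientations of the fermion pair. A
particle $Y$ in the $\Psi f$ channel (for $a=1$) or the $\Psi\bar f$
channel (for $a=2$) gives $R_Y^a/(m_Y^2-u)$. Since the species
change, Eq.~(\ref{eq_regge}) says that $\calB_a/s^2\to0$ at infinity.
Integrating $\calB_a/s^3$ over a large circle,
\begin{equation}
b_a=\sum_X\frac{\langle\phi_X^a|\psi_X\rangle}{m_X^6}
+\sum_Y\frac{R_Y^a}{(m_Y^2-M^2)^3}.
\label{eq_disp}
\end{equation}

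The residue $R_Y^a$ is not a squared norm. We prove in the appendix
that it is nevertheless controlled by the elastic residue, uniformly
in the spin of $Y$:
\begin{equation}
\frac{|R_Y^a|}{(m_Y^2-M^2)^3}\le
61\,\frac{m_Y^2+M^2}{m_Y^2-M^2}\,
\frac{\|\psi_Y\|^2}{(m_Y^2+M^2)^3}.
\label{eq_crossed}
\end{equation}

\section{Combined Constraints}
\label{sec:combined}

\subsection{The bound on the effective scale}
\label{sec:bound}

We regard Eq.~(\ref{eq_disp}) as a relation among vectors with two
components, $a=1,2$. The vectors $\phi_X^1$ and $\phi_X^2$ have equal
norms, being related by a rotation. They are also orthogonal, since
they have opposite values $J_3=\pm1$. Therefore
$\sum_a|\langle\phi_X^a|\psi_X\rangle|^2\le
\|\phi_X\|^2\|\psi_X\|^2$. By the Cauchy--Schwarz inequality and
Eqs.~(\ref{eq_Lf},\ref{eq_sum_psi}), the first sum in
Eq.~(\ref{eq_disp}) has length at most
\begin{equation}
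\sum_X\frac{\|\phi_X\|\,\|\psi_X\|}{m_X^6}
\le\frac{\sqrt S}{\Lambda_f^2}
\le\sqrt{\frac N{32}}\,\frac1{MM_P\Lambda_f^2}.
\end{equation}
By Eqs.~(\ref{eq_sum_f},\ref{eq_crossed}), each component of the
second sum has modulus at most $61\kappa/(4M^2M_P^2)$. We add the two
lengths, multiply by $4M^2$, and use Eq.~(\ref{eq_match}) together
with $61\sqrt2<87$. This proves Eq.~(\ref{eq_main}).

The limit in assumption (c) is more than the argument needs. Suppose
only that on some finite circles, enclosing the same particles, the
integrals $(2\pi i)^{-1}\oint\calA_b\,d\nu/\nu^3$ and
$(2\pi i)^{-1}\oint\calB_a\,ds/s^3$ have moduli at most
$\rho/(4M^2M_P^2)$. The same steps then give Eq.~(\ref{eq_main}) with
$N=8\rho-1$ for Dirac and $N=4\rho-1$ for Majorana DM, and with 87
replaced by $88\rho$. This is the appropriate form if the graviton
Reggeizes at a very high energy \cite{Tokuda}. The limit on $\Lambda$
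from the first term weakens only as $\rho^{-1/4}$.

\subsection{Optimality for Majorana dark matter}

Take ${\cal N}=1$ supergravity with one massive vector multiplet
\cite{VanProeyen}, and set $M_P=1$ for the moment. The K\"ahler
function is $G(T+\bar T)$, and the imaginary shift of $T$ is gauged
with coupling $g$. Then
\begin{equation}
M^2=e^G,\quad m_V^2=2g^2G'',\quad D=gG',\quad
|F|^2=\frac{M^2G'^2}{G''}=\frac{2M^2D^2}{m_V^2}.
\end{equation}
The potential is $V=|F|^2+D^2/2-3M^2$. At a chosen point we can use
$G$, $G''$ and $G'$ to fix $M$ and $m_V$ and to set $V=0$. The third
and fourth derivatives of $G$ can then be chosen to give $V'=0$ and
$V''>0$. Restoring $M_P$, Eq.~(\ref{eq_sugra}) yields
\begin{equation}
g_A=\sqrt{\frac32}\,\frac M{M_P}\,\frac{m_V}{\sqrt{m_V^2+4M^2}}.
\end{equation}

Let $f$ belong to a charged chiral multiplet with a canonical
K\"ahler term, and let $g_f$ be its coupling to the vector. We choose
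the sign of the charge so that the $D$ term makes its scalar partner
heavier than $\Psi$. The terms in the gravitino amplitudes that would
violate (c) cancel in such theories \cite{Casalbuoni}; for the null
states this is the check made below Eq.~(\ref{eq_sugra}). Vector
exchange gives $\Lambda_f^{-2}=\sqrt2|g_f|/m_V^2$ and
\begin{equation}
\frac{\hat c^f}{\Lambda^2}=\frac{\sqrt2|g_f|g_A}{m_V^2}+O(M_P^{-2})
=\frac{g_A}{\Lambda_f^2}+O(M_P^{-2}).
\end{equation}
For $M\ll m_V\ll\sqrt{|g_f|MM_P}$ this approaches the right-hand side
of Eq.~(\ref{eq_main}) with $N=3$. Neither the dependence on $M$,
$M_P$ and $\Lambda_f$ nor the constant $\sqrt{3/2}$ can therefore be
improved.

\subsection{Comparison with dark matter searches}

We return to the Dirac particle of Ref.~\cite{Ding:2013nvx}. The
ratio of the second term in Eq.~(\ref{eq_main}) to the first is about
$47\kappa\Lambda_f^2/(MM_P)$. This is below $10^{-11}\kappa$ for the
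values used here, and we drop it. Then
\begin{equation}
\frac\Lambda{\sqrt{\hat c^f}}\ge
\Big(\frac27\Big)^{1/4}\Lambda_f\sqrt{\frac{M_P}M}
\simeq1.1\times10^{11}~\GeV\;\frac{\Lambda_f}{\TeV}
\Big(\frac{100~\GeV}M\Big)^{1/2}.
\label{eq_scale}
\end{equation}
We take 1~TeV as a reference value of $\Lambda_f$, not as a fit to
data. If the $Z$ boson couples to $\Psi$ it must be included in
Eq.~(\ref{eq_Lf}), and by itself it gives $\Lambda_f\gtrsim120~\GeV$.

There is also a form that needs no experimental input. If the
mediators have masses of at least $2M$, write
$\Lambda_f^{-4}=2g_*^2/(2M)^4$. For a single vector, $g_*$ is at most
its coupling to $f$. Eq.~(\ref{eq_scale}) becomes
\begin{equation}
\frac\Lambda{\sqrt{\hat c^f}}\ge1.2\sqrt{\frac{MM_P}{g_*}}.
\label{eq_scale2}
\end{equation}
Table~\ref{tab:limits} compares the two forms with earlier limits.
Unlike limits from nuclear recoils, they apply to every fermion,
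including heavy quarks and neutrinos, and cannot be evaded by
interference between operators.

\begin{table}[h]
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
$M$ & 10~GeV & 100~GeV & 1~TeV\\
\hline
Ref.~\cite{Ding:2013nvx}, typical & \multicolumn{3}{c|}{a few $\times10^4$}\\
\hline
Ref.~\cite{Costa}, quark operators & \multicolumn{3}{c|}{about $10^5$}\\
\hline
Eq.~(\ref{eq_scale}), $\Lambda_f=1~\TeV$ &
$3.6\times10^{11}$ & $1.1\times10^{11}$ & $3.6\times10^{10}$\\
\hline
Eq.~(\ref{eq_scale2}), $g_*=1$ &
$5.9\times10^{9}$ & $1.8\times10^{10}$ & $5.9\times10^{10}$\\
\hline
\end{tabular}
\end{center}
\caption{Lower limits on the effective scale, in GeV, for unit
coefficient. The last two rows rest on assumptions (a)--(c).
\label{tab:limits}}
\end{table}

The bound translates into upper limits on the signals. Below,
$\Lambda_f$ stands for the smallest value among the fermions
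involved, and $\hat c$ for the largest $\hat c^f$.

For direct detection, the vector and axial couplings of a quark are
$c^q_{V,A}=[c_1+c_2\pm(c_3+c_4)]/4$, each at most $\hat c/\sqrt2$ in
modulus. With $\mu_N<m_N$ the reduced mass, the spin-independent
cross section on a proton obeys
\begin{equation}
\sigma^{\rm SI}=\frac{\mu_N^2(2c_V^u+c_V^d)^2}{\pi\Lambda^4}
\le\frac{63\,m_N^2M^2}{4\pi M_P^2\Lambda_f^4}
\simeq2.9\times10^{-72}~\cm^2\,
\Big(\frac M{100~\GeV}\Big)^2\Big(\frac{\TeV}{\Lambda_f}\Big)^4,
\end{equation}
and the same holds for a neutron. For comparison, the best LZ limit
in Ref.~\cite{LZ} is $2.2\times10^{-48}~\cm^2$, at 40~GeV. The axial
current of $\Psi$ reduces to two thirds of its spin, which gives
$\sigma^{\rm SD}=5\mu_N^2(\sum_qc_A^q\Delta_q)^2/(3\pi\Lambda^4)$.
The spin fractions used in Ref.~\cite{Ding:2013nvx} have
$\sum_q|\Delta_q|=1.41$, so the spin-dependent cross section obeys
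the same bound.

For annihilation we take the mediators heavy, so that
$\calL_{\rm eff}$ applies at threshold. Only the vector current of
$\Psi$ contributes to the $s$ wave. The threshold formula of
Ref.~\cite{Ding:2013nvx} then gives
$\sigma v=5M^2(c_1^f+c_4^f)^2/(144\pi\Lambda^4)$ for each left-handed
fermion, and likewise with $c_2^f+c_3^f$ for each right-handed one.
Summing over the 45 chiral fermions,
\begin{equation}
\sigma v\le\frac{3.5\,M^4}{M_P^2\Lambda_f^4}
\simeq7\times10^{-54}~\cm^3{\rm s}^{-1}\Big(\frac M{\Lambda_f}\Big)^4 .
\end{equation}
The $p$ wave has the same Planck suppression. Freeze-out through
these operators would need a rate of order
$10^{-26}~\cm^3{\rm s}^{-1}$, and is excluded for any flavor
structure.

Finally, the monojet analysis of Ref.~\cite{Ding:2013nvx} was
sensitive to scales up to 100~TeV at $M\simeq20~\GeV$.
Eq.~(\ref{eq_scale}) gives $2.5\times10^{11}~\GeV$ there for
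$\Lambda_f=1~\TeV$, which lowers the rate from the contact operators
by more than 25 orders of magnitude.

\section{Conclusion}

We have bounded the chiral current interactions of a spin-3/2 singlet
by the geometric mean of two quantities. One is the total strength of
its couplings to other particles, which the sum rule
(\ref{eq_sum_psi}) fixes in terms of Newton's constant. The other is
the four-fermion interaction that the mediators induce in the SM. For
DM masses from 10~GeV to 1~TeV and $\Lambda_f=1~\TeV$, the limit on
the effective scale rises from about $10^5$~GeV to between
$3\times10^{10}$ and $3\times10^{11}$~GeV. It holds for each flavor
and for all four operators at once.

The bound is theoretical, and is derived at tree level under the
high-energy condition (c) or its weaker form. It does not apply to
composite DM accompanied by lighter states of spin two or higher, for
which the experimental limits remain the relevant ones. The leading
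constant is optimal for a Majorana particle. We have not shown this
for a Dirac particle, and have not tried to minimize the coefficient
of the $M_P^{-2}$ term.

\section*{Appendix: Residues in the crossed channel}

Here we prove Eq.~(\ref{eq_crossed}). Let $Y$ have mass $m>M$ and
integer spin $J$, and put $E_\pm=(m^2\pm M^2)/(2m)$. Up to a phase,
$R_Y^a$ is the product of the two vertices in
\begin{equation}
\Psi(k+iMe)\,b(\ell)\to Y\to b(k)\,\Psi(\ell+iMe),
\end{equation}
summed over the spin states of $Y$. Here $\ell=-k'$, and $b=f$ or
$\bar f$. By a boost we choose $k=E_-n_+$ and $\ell=mn_-/2$.

Apply the complex null rotation
\begin{equation}
n_+\to n_+,\quad e\to e+\beta n_+,\quad
n_-\to n_-+2\beta e+\beta^2n_+,\qquad\beta=-iM/m,
\end{equation}
which brings $Y$ to rest. It leaves $U_\mu(k)$ and the spinor of
$b(k)$ unchanged, since they are built from $n_+$ and from spinors
annihilated by $\sla n_+$. It also preserves the light-front helicity
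content of the other two particles.

The incoming momenta become $E_+n_++iMe$ and $(E_-,0,0,-E_+)-iMe$.
These are the momenta of Eq.~(\ref{eq_elastic}) at the pole. The only
difference is that $\Psi$ carries the wavefunction
$U(E_-n_+)=(E_-/E_+)^{3/2}U(E_+n_+)$. The outgoing momenta become
$E_-n_+$ and $(E_+,0,0,-E_-)$, which are real. Hence
\begin{equation}
|R_Y^a|=(E_-/E_+)^{3/2}\,|\langle v'|\psi_Y\rangle|,
\label{eq_R}
\end{equation}
where $v'$ is the vertex vector of a real, normalized state moving
along the 3 axis, in which $\Psi$ has spin projection $\pm3/2$ on the
2 axis.

To relate $v'$ to $\psi_Y$, take the real state in which $\Psi$ has
momentum $(E_+,0,0,E_-)$ and spin projection $-3/2$ on the 2 axis,
while $b$ has momentum $E_-n_-$. Call its vertex vector $v$. A real
rotation by $\pi$ takes this state into the outgoing one, so
$\|v'\|=\|v\|$. In the chiral basis, the polarization vector and
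spinor of $\Psi$ are
\begin{equation}
\epsilon=\frac{(E_-,-iM,0,E_+)}{\sqrt2M},\qquad
u=\sqrt{\frac m2}\,(r,-i,1,-ir)^T,\qquad r=\frac Mm .
\end{equation}

Now act with the imaginary rotation $e^{\eta J_2}$, where
$\tanh(\eta/2)=r$ and so $\cosh\eta=E_+/E_-$. On two-component
spinors it is $(1+r\sigma_2)/\sqrt{1-r^2}$. It sends the two momenta
to the incoming ones above, $\epsilon$ to $E_-n_+/(\sqrt2M)$, and $u$
to $\sqrt{E_-}\,(0,-i,1,0)^T$. The new wavefunction of $\Psi$ is thus
$U(E_-n_+)$. The nonzero component $\sqrt{2E_-}$ of the spinor of $b$
becomes $\sqrt m$, which is the light-front normalization for its new
momentum. Therefore, up to a phase,
\begin{equation}
e^{\eta J_2}v=(E_-/E_+)^{3/2}\,\psi_Y .
\label{eq_v}
\end{equation}

Depending on the helicity of $b$, the vector $v$ has components only
at $J_3=-1,0,1,2$, or only at the opposite values. We claim that any
such vector satisfies
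\begin{equation}
\|v\|\le61\cosh\eta\;\|e^{\eta J_2}v\|
\label{eq_lemma}
\end{equation}
for all $J$. Eqs.~(\ref{eq_R},\ref{eq_v},\ref{eq_lemma}) then give
$|R_Y^a|\le61(E_-/E_+)^2\|\psi_Y\|^2$, which is
Eq.~(\ref{eq_crossed}).

To prove the claim, use real rotations to replace $J_2$ by $J_1$ and
to select the first set of $J_3$ values. Put $\tau=\tanh\eta$, so
that $0\le\tau<1$, and $w=e^{\tau J_+}v$. The identity
\begin{equation}
e^{2\eta J_1}=e^{\tau J_-}(\cosh\eta)^{2J_3}e^{\tau J_+}
\end{equation}
is checked with Pauli matrices and so holds in every representation.
Since $w$ has components only at $J_3\ge-1$, it gives
$\|e^{\eta J_1}v\|=\|(\cosh\eta)^{J_3}w\|\ge\|w\|/\cosh\eta$. It
remains to show that $\|v\|\le61\|w\|$.

Suppose first that $\tau^2J(J+1)\le36$, so that $\|\tau J_+\|\le6$.
The components of $v=e^{-\tau J_+}w$ with $J_3\le2$ involve at most
three powers of $J_+$. Hence
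$\|v\|\le(1+6+6^2/2+6^3/6)\|w\|=61\|w\|$.

Suppose instead that $\tau^2J(J+1)>36$. Then $J\ge6$, and the matrix
elements $\alpha_l=\tau\sqrt{J(J+1)-l(l+1)}$ of $\tau J_+$ exceed 4
for $-1\le l\le4$. For $i,j=0,\dots,3$ we have
\begin{equation}
w_{2+i}=d_i\sum_jH_{ij}\,d'_j\,v_{2-j},\qquad
H_{ij}=\frac1{(i+j)!},
\end{equation}
with $d_i=\prod_{l=2}^{1+i}\alpha_l\ge4^i$ and
$d'_j=\prod_{l=2-j}^{1}\alpha_l\ge4^j$. The inverse of $H$ is
\begin{equation}
H^{-1}=\begin{pmatrix}
-1&12&-60&120\\
12&-132&600&-1080\\
-60&600&-2520&4320\\
120&-1080&4320&-7200
\end{pmatrix}.
\end{equation}
Thus $|v_{2-j}|\le\sum_i4^{-i-j}|(H^{-1})_{ji}|\,|w_{2+i}|$. The
matrix on the right is symmetric and all its row sums are below 28,
so $\|v\|\le28\|w\|$. This completes the proof.

\end{document}
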